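\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{eg}[defn]{Example}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\lm}{\longrightarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\shom}{\mathcal{H}\mathit{om}}
\newcommand{\send}{\mathcal{E}\!\mathit{nd}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rhom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\begin{center}
  \LARGE \textbf{Gluing Non-commutative Crepant Resolutions}
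\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a criterion for a non-commutative crepant resolution (NCCR) of a crepant partial resolution $Y \to \spec R$ to be derived equivalent to an NCCR of $R$. The criterion is valid in every dimension, and $Y$ need not be smooth or an orbifold. We apply it to glue NCCRs of Gorenstein toric singularities along common facets of their polytopes, and to construct NCCRs of a class of fourfolds $uv=f$ over singular Gorenstein threefolds. These results give further cases of Van den Bergh's conjecture on toric singularities, but do not settle it.
\end{abstract}

The base field $k$ is algebraically closed of characteristic zero, and all varieties are of finite type over $k$.

\section{Introduction} \label{sintro}

The derived McKay correspondence compares two ways of resolving a singularity $\spec R$. One is projective over $R$, and the other is an order which is finite over $R$. For Kleinian singularities these are the minimal resolution and the skew group ring [KV]. In Chan's version for canonical orders [C], the projective resolution is itself a sheaf of orders. This suggests a question in any dimension. Given a crepant resolution which is partly geometric and partly non-commutative, can one absorb the geometric part into an order without changing the derived category?

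We study this for the resolutions of [V04b]. If $R$ is a normal Gorenstein domain, a non-zero reflexive module $M$ {\em gives an NCCR} when $\End_R M$ is Cohen-Macaulay and has finite global dimension. The same definition, applied to stalks, makes sense for a reflexive sheaf on a normal Gorenstein variety.

Van den Bergh [V04a] showed that a crepant resolution with fibres of dimension at most one is derived equivalent to an NCCR. The closest precedent for our work is the extension of this theorem, by \v{S}penko and Van den Bergh, to Deligne-Mumford GIT quotients by abelian reductive groups [SV20, theorem~4.1]. In both results the whole resolution has fibres of dimension at most one. We shall instead ask only that the resolution be built, one summand at a time, from a piece which is already understood, and that each new summand contribute only along curves.

Throughout, $R$ is a normal Gorenstein domain with rational singularities and $\pi:Y \lm \spec R$ is a {\em crepant partial resolution}, that is, $\pi$ is projective and birational, $Y$ is normal and Gorenstein, and $\omega_Y = \pi^*\omega_R$. In particular $R\pi_*\calo_Y = R$. Given a reflexive sheaf $M = M_0 \oplus \ldots \oplus M_r$ on $Y$ and $j \geq 1$, we define
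\[ E_j := \send M_j \,/\, (\mbox{maps which locally factor through } \add (M_0 \oplus \ldots \oplus M_{j-1})). \]

\begin{thm} \label{tmain}
Suppose that $M = M_0 \oplus \ldots \oplus M_r$ gives an NCCR $\A = \send M$ of $Y$, and that
\begin{enumerate}
\item the category $\Perf (\send M_0)$ has a silting object,
\item for each $j \geq 1$, the support of $E_j$ meets every fibre of $\pi$ in dimension at most one, and $H^1(Y,E_j) = 0$.
\end{enumerate}
Then $\A$ is derived equivalent to an NCCR of $R$.
\end{thm}

Silting objects are recalled in section~\ref{ssilt}. Every tilting object is one. When the fibres of $\pi$ are curves, the hypotheses reduce to a condition at generic points.

\begin{cor} \label{ccurves}
Suppose that the fibres of $\pi$ have dimension at most one and that $M = \calo_Y \oplus M_1 \oplus \ldots \oplus M_r$ gives an NCCR of $Y$. Assume that at the generic point of each curve contracted to a point by $\pi$, every $M_j$ is the direct sum of a free module and a module of rank at most one. Then $\send M$ is derived equivalent to an NCCR of $R$ given by a module with a free summand.
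\end{cor}

No further condition is placed on $M$ at closed points, where the singularities of $Y$ may be arbitrarily complicated.

Our first application is toric. For a lattice polytope $P$, let $R_P$ be the Gorenstein toric ring whose fan is the cone over $P \times \{1\}$. Van den Bergh conjectures that $R_P$ always has an NCCR [V23, conjecture~3.7]. This is known in dimension three [B], for quasi-symmetric weights [SV17], and for various other families, for which see [MS] and [HN].

By a {\em tree decomposition} of $P$, we mean a polyhedral subdivision into lattice polytopes $P_1,\ldots,P_s$, all of whose faces of codimension two lie in $\partial P$. Its {\em walls} are the facets common to two of the $P_i$. We call a module {\em split} if it is a direct sum of rank one reflexive modules.

\begin{thm} \label{ttoric}
Let $P_1,\ldots,P_s$ be a tree decomposition of $P$ whose walls are simplices. Suppose each $R_{P_i}$ has an NCCR given by a module $N_i$ with a free summand, and that $N_i$ is split whenever some wall of $P_i$ is not unimodular. Then $R_P$ has an NCCR given by a module with a free summand.
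\end{thm}

When all the $P_i$ are simplices, the existence of an NCCR follows from [SV20]. The point here is that the cells can be any polytopes for which suitable NCCRs are known.

The second application concerns the equation $uv=f$. Over a smooth surface this defines the $cA_n$ singularities, whose NCCRs are well understood [BIKR], [IW18]. We replace the surface with a singular threefold, whose crepant resolutions may contract divisors to points.

\begin{thm} \label{tsusp}
Let $S$ be a three dimensional normal Gorenstein domain which has an NCCR, and let $g:Z \lm \spec S$ be a projective crepant resolution. Let $f_1,\ldots,f_a \in S$ be non-zero non-units. Suppose that for each $i$,
\begin{enumerate}
\item every irreducible component $D$ of $\operatorname{div}(g^*f_i)$ is smooth with $H^1(D,\calo_D)=0$,
\item the components which $g$ contracts to a point have multiplicity one in $\operatorname{div}(g^*f_i)$.
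\end{enumerate}
Then $R = S[u,v]/(uv - f_1\cdots f_a)$ has a projective crepant resolution which is derived equivalent to an NCCR of $R$.
\end{thm}

These are partial results. Condition~2 of theorem~\ref{tmain} is essential to our argument, and we obtain neither the toric conjecture in dimension four nor a general answer to the opening question.

The proof combines three existing ideas. The first is the use of ample twists and universal extensions, as in [V04a], [HP] and [SV20]. The second is the silting reduction of Iyama and Yang [IY]. The third is that a quotient by the perfect complexes of a partial resolution can be studied locally, as Iyama and Wemyss do for singularity categories [IW14b]. We form the universal extensions inside such quotients. There, cohomology is computed on the support of $E_j$ rather than on all of $Y$.

Section~\ref{ssilt} collects what we need about silting objects. In section~\ref{scomplete} we construct a silting object for $\A$, and in section~\ref{snccr} we show that its endomorphism ring is an NCCR. The two applications occupy section~\ref{scases}.

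\section{Silting objects} \label{ssilt}

Let $\T$ be an $R$-linear triangulated category. We write $\Hom^i(F,G)$ for $\Hom(F,G[i])$, and $\thick T$ for the smallest triangulated subcategory which contains $T$ and is closed under summands.

\begin{defn}
An object $T$ is {\em presilting} if $\Hom^i(T,T)=0$ for all $i>0$. It is {\em silting} if moreover $\thick T = \T$. A silting object is {\em tilting} if $\Hom^i(T,T)=0$ for all $i<0$ as well.
\end{defn}

We use silting reduction in the following form.

\begin{thm}[{[IY, theorem~3.7]}] \label{tIY}
Suppose that $\bigoplus_i \Hom^i(F,G)$ is a finitely generated $R$-module for all $F,G \in \T$. Let $T$ be presilting. If the Verdier quotient $\T/\thick T$ has a silting object, then $\T$ has a silting object with $T$ as a direct summand.
\end{thm}

The finiteness assumption ensures conditions (P1) and (P2) of [IY]. Indeed, generators of $\Hom(F,T)$ and $\Hom(T,F)$ give left and right $\add T$-approximations of $F$, and $\Hom^i(F,T) = \Hom^i(T,F) = 0$ for $i \gg 0$.

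The next lemma is the universal extension argument of [HP] and [SV20].

\begin{lemma} \label{lext}
Let $F_0,\ldots,F_N$ be objects of $\T$. Suppose that $\Hom^i(F_a,F_b) = 0$ for all $a,b$ and $i \geq 2$, that each $\Hom^1(F_a,F_b)$ is finitely generated over $R$, and that $\Hom^1(F_a,F_b)=0$ for $a \leq b$. Then $\thick (F_0 \oplus \ldots \oplus F_N)$ has a silting object with $F_0$ as a direct summand.
\end{lemma}
\textbf{Proof.} Assume inductively that $T$ is a silting object of $\thick(F_0 \oplus \ldots \oplus F_{b-1})$ which is an iterated extension of copies of $F_0,\ldots,F_{b-1}$. We start with $T = F_0$. A finite set of generators of $\Hom^1(F_b,T)$ gives a triangle
\[ T^n \lm F' \lm F_b \lm T^n[1] \]
for which $\Hom(T^n,T) \lm \Hom^1(F_b,T)$ is surjective. As $\Hom^1(T,T)=0$, it follows that $\Hom^1(F',T)=0$. By hypothesis $\Hom^1(T,F_b) = \Hom^1(F_b,F_b) = 0$. The triangle therefore gives $\Hom^1(T,F')=0$ and $\Hom^1(F',F_b)=0$, and then $\Hom^1(F',F')=0$.

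The groups $\Hom^i$ with $i \geq 2$ vanish between any iterated extensions of the $F_a$. Hence $T \oplus F'$ is presilting. It generates $\thick(F_0 \oplus \ldots \oplus F_b)$, which completes the induction.

\section{Adding one summand at a time} \label{scomplete}

Let $M = M_0 \oplus \ldots \oplus M_r$ be a reflexive sheaf on $Y$ and $\A = \send M$. We write $D(\A)$ for the derived category of quasi-coherent right $\A$-modules and $\Perf \A$ for the subcategory of perfect complexes. The modules $P_j = \shom(M,M_j)$ are locally projective, their sum is $\A$, and $\shom_{\A}(P_i,P_j) = \shom(M_i,M_j)$.

Fix an embedding $Y \subseteq \mathbb{P}^N_R$ and let $F(a)$ denote the corresponding twist of $F$. The $P_j(a)$ are compact generators of $D(\A)$, and the compact objects are the perfect complexes. We obtain a filtration
\[ \T_0 \subseteq \T_1 \subseteq \ldots \subseteq \T_r = \Perf \A, \qquad \T_j := \thick \{P_i(a) \ | \ i \leq j,\ a \in \Z\}. \]
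The Koszul complex on $\mathbb{P}^N_R$ shows that the twists $0 \leq a \leq N$ suffice here. Since $\pi$ is projective, each $\T_j$ satisfies the finiteness assumption of theorem~\ref{tIY}.

\begin{lemma} \label{lquot}
Let $j \geq 1$ and suppose that the support of $E_j$ meets each fibre of $\pi$ in dimension at most one. Then in $\T_j/\T_{j-1}$ we have
\[ \Hom^i(P_j(a),P_j(b)) \simeq
\begin{cases}
H^1(Y,E_j(b-a)) & \mbox{if } i = 1, \\
0 & \mbox{if } i \geq 2.
\end{cases} \]
\end{lemma}
\textbf{Proof.} Put $P = P_0 \oplus \ldots \oplus P_{j-1}$ and $\B = \shom_{\A}(P,P)$. Let $\mathcal{L} \subseteq D(\A)$ be the localising subcategory generated by the $P(a)$. By Neeman's localisation theorem [N, theorem~2.1], the functor $\T_j/\T_{j-1} \lm D(\A)/\mathcal{L}$ is fully faithful.

Complete the evaluation map to a triangle
\[ \shom_{\A}(P,P_j) \otimes^L_{\B} P \lm P_j \lm C \lm . \]
The first term and all its twists lie in $\mathcal{L}$, since $D(\B)$ is generated by the $\B(a)$. The exact functor $\shom_{\A}(P,-)$ takes the evaluation map to an isomorphism. Thus $\shom_{\A}(P,C)=0$, and every twist of $C$ is right orthogonal to $\mathcal{L}$. The group to be computed is consequently
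\[ \Hom^i_{D(\A)}(P_j(a),C(b)) = \mathbb{H}^i(Y,K(b-a)), \]
where
\[ K = \operatorname{cone}\big(\shom_{\A}(P,P_j) \otimes^L_{\B} \shom_{\A}(P_j,P) \lm \shom_{\A}(P_j,P_j)\big). \]

The complex $K$ has coherent cohomology in degrees $\leq 0$, and $\mathcal{H}^0(K) = E_j$. Away from the support of $E_j$, the identity of $P_j$ factors locally through a sum of copies of $P$. There $P_j$ is locally in $\add P$, so $K$ is acyclic. Hence all the sheaves $\mathcal{H}^q(K)$ are supported on the support of $E_j$. This is proper over $\spec R$ with fibres of dimension at most one, so
\[ H^p(Y,\mathcal{H}^q(K)(b-a))=0 \quad \mbox{for } p \geq 2. \]
The hypercohomology spectral sequence converges because $Y$ has finite cohomological dimension, and it gives the result.

\begin{prop} \label{psilt}
Assume conditions 1 and 2 of theorem~\ref{tmain}. Then $\T_0$ has a silting object, and any such object is a direct summand of a silting object of $\Perf \A$.
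\end{prop}
\textbf{Proof.} Tensoring with $P_0$ is a fully faithful functor $D(\send M_0) \lm D(\A)$, with right adjoint $\shom_{\A}(P_0,-)$. It identifies $\Perf(\send M_0)$ with $\T_0$, which proves the first assertion. By theorem~\ref{tIY} and induction, it remains to find a silting object in each $\T_j/\T_{j-1}$.

This quotient is generated by $F_a := P_j(a)$ for $0 \leq a \leq N$. If $c \geq 0$, then $E_j(c)$ is a quotient of a finite sum of copies of $E_j$. The kernel is supported on the support of $E_j$, so has no $H^2$. Thus $H^1(Y,E_j)=0$ implies $H^1(Y,E_j(c))=0$. Lemma~\ref{lquot} now shows that the $F_a$ satisfy the hypotheses of lemma~\ref{lext}.

\section{From silting objects to crepant resolutions} \label{snccr}

Crepancy has played no role so far. It enters through duality, which rules out negative self-extensions once the positive ones vanish. The same argument is familiar for symmetric finite dimensional algebras [AI].

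\begin{prop} \label{ptilt}
Suppose $\A = \send M$ is an NCCR of $Y$ and $T$ is a silting object of $\Perf \A$. Then $T$ is tilting and $\Lambda = \End T$ is an NCCR of $R$, derived equivalent to $\A$. If $\calo_Y$ is a summand of $M$ and $\shom(M,\calo_Y)$ is a summand of $T$, then $\Lambda$ is given by a module with a free summand.
\end{prop}
\textbf{Proof.} The trace pairing gives a bimodule map $\A \lm \shom(\A,\calo_Y)$. It is an isomorphism in codimension one, and hence everywhere, as both sides are reflexive. Since $\A$ is Cohen-Macaulay and $Y$ is Gorenstein, we obtain $\A \simeq R\shom(\A,\calo_Y)$. Therefore $R\shom_{\A}(T,T)$ is isomorphic to its $\calo_Y$-dual. Crepancy gives $\pi^!R = \calo_Y$, so by Grothendieck duality
\[ \Rhom_R(\Rhom(T,T),R) \simeq \Rhom(T,T). \]
The right hand side has cohomology in degrees $\leq 0$. This forces the left hand side into degrees $\geq 0$. Hence $T$ is tilting and $\Rhom_R(\Lambda,R) \simeq \Lambda$, compatibly with the $\Lambda$-actions. In particular, $\Lambda$ is Cohen-Macaulay and has injective dimension at most $\dim R$ over itself. The functor $\Rhom(T,-)$ is an equivalence $D(\A) \simeq D(\Lambda)$.

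We next show that $\Lambda$ has finite global dimension. Let $N$ be a finitely generated $\Lambda$-module and $F = N \otimes^L_{\Lambda} T$. This complex is bounded above and has coherent cohomology. The truncation $\tau_{\geq -n}F$ is perfect because the stalks of $\A$ have finite global dimension. So $G = \Rhom(T,\tau_{\geq -n}F)$ is a perfect complex of $\Lambda$-modules. Since $\Rhom(T,-)$ has finite cohomological amplitude, the composite
\[ N = \Rhom(T,F) \lm G \lm \tau_{\geq 0} G \]
is an isomorphism for $n \gg 0$. Thus $N$ is a summand of $G$ and has finite projective dimension. This dimension is at most the injective dimension of $\Lambda$, so is at most $\dim R$.

Finally, choose a regular open set $U \subseteq \spec R$, with complement of codimension at least two, over which $\pi$ is an isomorphism and $M$ is locally free. By Morita equivalence, we may view $T|_U$ as a perfect complex on $U$. Over a discrete valuation ring, a perfect complex with no self-extensions in non-zero degrees is a shift of a free module. After removing a further subset of codimension at least two and shifting, $T|_U$ is therefore a vector bundle. It is non-zero because $T$ generates. The module $M' = \Gamma(U,T|_U)$ is reflexive, and reflexivity of $\Lambda$ gives $\Lambda = \End_R M'$. A summand $\shom(M,\calo_Y)$ of $T$ gives a summand $R$ of $M'$.

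\vspace{2mm}

Theorem~\ref{tmain} follows from propositions~\ref{psilt} and \ref{ptilt}.

\vspace{2mm}\noindent
\textbf{Proof of corollary~\ref{ccurves}.} Take $M_0 = \calo_Y$. Here $H^2$ vanishes on all coherent sheaves and $H^1(Y,\calo_Y)=0$, so $H^1$ vanishes on every globally generated coherent sheaf. Lemma~\ref{lext}, applied to $\calo_Y,\calo_Y(1),\ldots,\calo_Y(N)$, gives a silting object of $\Perf Y$ with $\calo_Y$ as a summand.

Consider the natural map $\calo_Y \lm E_j$. At the generic point of a contracted curve, $E_j$ is a quotient of the endomorphism ring of a reflexive module of rank at most one, so the map is surjective there. The support of its cokernel is thus finite over $\spec R$, and the cokernel has no $H^1$. The image has no $H^1$ either, being globally generated. Hence $H^1(Y,E_j)=0$, and propositions~\ref{psilt} and \ref{ptilt} apply.

\section{Applications} \label{scases}

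\subsection{Trees of polytopes}

We prove theorem~\ref{ttoric}. Let $d = \dim P$.

\vspace{2mm}\noindent
\textbf{The partial resolution:}
Let $G$ be a wall and $H$ the hyperplane it spans. The relative interior of $P \cap H$ lies in the interior of $P$, so it misses $\partial G$. It is connected and meets $G$, whence $G = P \cap H$. Each wall therefore cuts $P$ in two, and the dual graph of the decomposition is a tree.

Let $\ell_G$ be an integral affine function defining $H$. The convex function $\sum_G \max(0,\ell_G)$ has the $P_i$ as its domains of linearity. The subdivision thus defines a projective toric morphism $\pi:Y \lm \spec R_P$. It is a crepant partial resolution because all rays are generated at height one. Interior cones have codimension at most one, so the fibres have dimension at most one.

The variety $Y$ is covered by the charts $U_i = \spec R_{P_i}$. The chart of a wall $G$ has the form
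\[ U_G \simeq \mathbb{A}^d/\Gamma \times \mathbb{G}_m, \]
where $\Gamma$ is a finite abelian subgroup of $SL_d$, trivial when $G$ is unimodular. The generic point of any curve contracted to a point lies in some $U_G$, since $\pi$ is quasi-finite on the complement of these charts.

Suppose a set of cells forms a subtree, and $P_l$ is a new cell attached to it along the wall $G$. Since $G$ separates $P_l$ from all the cells of the subtree, $U_l$ meets the union of their charts exactly in $U_G$. We can therefore construct sheaves on $Y$ by adjoining one cell at a time. At each step we need only an isomorphism over $U_G$.

\vspace{2mm}\noindent
\textbf{Construction of the order:}
We extend each $N_i$ to a reflexive sheaf whose restriction to every $U_l$ lies in $\add N_l$.

Suppose first that all walls of $P_i$ are unimodular. The module $N_i$ is Cohen-Macaulay, being a summand of $\End N_i$. For each wall $G$ of $P_i$, its restriction to $U_G \simeq \mathbb{A}^d \times \mathbb{G}_m$ is therefore projective, and hence free [S]. We extend $N_i$ by free modules over all the other cells.

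Otherwise $N_i$ is split, and we extend each rank one summand to a rank one sheaf. Suppose such a sheaf $L$ has been constructed up to the wall $G$ of a new cell $P_l$. If $G$ is unimodular then $L|_{U_G}$ is trivial, and we extend by $\calo_{U_l}$.

If $G$ is not unimodular, then $N_l$ is split. All rank one reflexive modules on $U_G$ are Cohen-Macaulay, so $\End ((N_l \oplus L)|_{U_G})$ is Cohen-Macaulay. A module giving an NCCR is maximal among reflexive modules with Cohen-Macaulay endomorphism ring [IW14a, proposition~4.5]. Hence $L|_{U_G} \in \add N_l|_{U_G}$. Now $\Cl U_G$ is the character group of $\Gamma$, and it injects into the class group of the complete local ring at a point of $0 \times \mathbb{G}_m$. By the Krull-Schmidt theorem over that ring, $L|_{U_G}$ is isomorphic to the restriction of a rank one summand of $N_l$. We extend by this summand.

\vspace{2mm}\noindent
\textbf{McKay correspondence:}
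Let $M$ be the sum of $\calo_Y$ and all the sheaves just constructed. Then $\add M|_{U_l} = \add N_l$ for each $l$, so $M$ gives an NCCR of $Y$. Each of the constructed sheaves has rank one or is locally free on every $U_G$. Corollary~\ref{ccurves} now proves theorem~\ref{ttoric}.

\subsection{The fourfolds $uv=f$}

We prove theorem~\ref{tsusp}. Put $f = f_1\cdots f_a$.

\vspace{2mm}\noindent
\textbf{The partial resolution:}
The ring $R$ is free over $S$ and is a hypersurface in $S[u,v]$. It is regular away from $\{u=v=0\}$ and the preimage of the singular locus of $S$, both of codimension at least two. Hence it is a normal Gorenstein domain. Let
\[ Y = Z \times_S \spec R = \{uv = f\} \subset Z \times \mathbb{A}^2 \]
and let $p:Y \lm Z$ be the projection, which is affine. Then $Y$ is likewise normal and Gorenstein, and $\pi:Y \lm \spec R$ is projective, birational and crepant. The crepant resolution constructed below shows that $Y$ and $R$ have rational singularities.

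Write $\operatorname{div}(g^*f) = D_1 + \ldots + D_r$ as a sum of prime divisors, with repetitions, so that
\[ \operatorname{div}(g^*f_i) = D_{r_{i-1}+1} + \ldots + D_{r_i}, \qquad 0 = r_0 < r_1 < \ldots < r_a = r. \]
We call these sums {\em blocks}, and we call $D_j$ {\em compact} if $g(D_j)$ is a point.

Within each block we list the non-compact components first. To order the compact ones, fix a very ample divisor $H$ on $Z$. A non-zero effective divisor $F$ with compact components satisfies $F^2.H<0$, by negative definiteness of the contracted curves on a general member of $|H|$. So $F$ has a component $D$ with $F.D.H<0$, and then $H^0(D,\calo_D(F))=0$. Removing such components in turn, we arrange that for each compact $D_j$ in the $i$-th block,
\begin{equation} \label{eorder}
 H^0(D_j,\calo_{D_j}(D_j + D_{j+1} + \ldots + D_{r_i})) = 0 .
\end{equation}

\vspace{2mm}\noindent
\textbf{Construction of the order:}
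Let $s_j$ be local equations for the $D_j$ with $s_1\cdots s_r = f$. For $0 \leq j \leq r$, the ideals $I_j = (u,s_1\cdots s_j) \subseteq \calo_Y$ are globally defined, and $I_0 = \calo_Y \simeq I_r$. They are reflexive, since for $j>0$ the quotient $\calo_Y/I_j$ is Cohen-Macaulay of codimension one.

Let $h:X \lm Y$ be obtained by blowing up $I_1,\ldots,I_{r-1}$ in succession. Locally over $Z$, it is covered by the charts
\[ X_j = \{x_jy_j = s_j\}, \qquad u = s_1\cdots s_{j-1}x_j, \quad v = s_{j+1}\cdots s_r\,y_j \qquad (1 \leq j \leq r). \]
These are smooth because the $D_j$ are smooth. If $\omega$ is a local volume form on $Z$, then $du/u \wedge \omega = dx_j/x_j \wedge \omega$ generates the canonical sheaf on both $Y$ and $X_j$. So $h$ is a crepant resolution.

The line bundle $L_j = I_j\calo_X$ is generated by $u$ on $X_1,\ldots,X_j$ and by $s_1\cdots s_j$ on the remaining charts. Non-trivial fibres of $h$ occur only over points $(z,0,0)$. Let $j_1 < \ldots < j_t$ be the indices with $z \in D_j$. The charts show that the scheme-theoretic fibre is a reduced chain of $t-1$ projective lines. The degree of $L_j$ on the $b$-th line is one if $j_b \leq j < j_{b+1}$, and is zero otherwise.

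Recall from [V04a, sections~3.3--3.5] that over a complete local base, a rational resolution with reduced one dimensional closed fibre has a tilting bundle whose summands are $\calo$ and the line bundles dual to the components of the fibre. Hence $L_0 \oplus \ldots \oplus L_{r-1}$ is a tilting bundle relative to $Y$, and $X$ is derived equivalent to $\A = h_*\send(\bigoplus_{j<r} L_j)$. The stalks of $\A$ have finite global dimension because $X$ is smooth, and $\A$ is Cohen-Macaulay by duality for the crepant morphism $h$. Comparing reflexive sheaves in codimension one, we find
\[ \A = \send (I_0 \oplus \ldots \oplus I_{r-1}), \]
so $\A$ is an NCCR of $Y$.

\vspace{2mm}\noindent
\textbf{McKay correspondence:}
We apply theorem~\ref{tmain} with
\[ M_0 = I_{r_0} \oplus I_{r_1} \oplus \ldots \oplus I_{r_{a-1}}, \]
followed by the remaining $I_j$ in increasing order of $j$.

We first check condition~1. Grade $\calo_Y$ by $\deg u = 1$, $\deg v = -1$. A summand of $M_0$ has the form $(u,c)$, where $c = f_1\cdots f_i \in S$. Its degree $n$ part is $u^n\calo_Z$ for $n \geq 1$ and $u^nf^{-n}c\,\calo_Z$ for $n \leq 0$. Given a second summand $(u,c')$, it follows that the degree $m$ part of $\shom((u,c),(u,c'))$ is freely generated over $\calo_Z$ by
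\[ \begin{cases}
u^m & \mbox{if } m \geq 1, \\
1 & \mbox{if } m = 0 \mbox{ and } c' \mbox{ divides } c, \\
c'/c & \mbox{if } m = 0 \mbox{ and } c \mbox{ divides } c', \\
u^mf^{-m}c'/c & \mbox{if } m \leq -1.
\end{cases} \]
Thus, writing $\B = \send M_0$, the sheaf $p_*\B$ is a direct sum of copies of $\calo_Z$.

In dimension three, every NCCR is derived equivalent to every projective crepant resolution ([V04b, theorem~6.3.1] together with [Br]). So $Z$ has a tilting object $T$. Since $p$ is affine, $Lp^*T \otimes^L \B$ generates $\Perf \B$. Its derived endomorphism complex is $\Rhom_Z(T,T \otimes p_*\B)$, a direct sum of copies of $\Rhom_Z(T,T)$. It is therefore tilting, and condition~1 holds.

We turn to condition~2. Let $r_{i-1} < j < r_i$, and let $E$ be the quotient of $\send I_j = \calo_Y$ by the maps factoring through earlier summands. Up to isomorphism, these summands include $\calo_Y$, $I_{j-1}$ and $I_{r_i}$. Consider the composites
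\[ I_j \subseteq I_{j-1} \xrightarrow{\ s_j\ } I_j, \qquad\qquad I_j \xrightarrow{\ s_{j+1}\cdots s_{r_i}\ } I_{r_i} \subseteq I_j, \]
\[ I_j \subseteq \calo_Y \xrightarrow{\ u\ } I_j, \qquad\qquad I_j \xrightarrow{\ v/(s_1\cdots s_j)\ } \calo_Y \xrightarrow{\ s_1\cdots s_j\ } I_j. \]
They show that $E$ is a quotient of $\calo_W$, where $W$ is the scheme-theoretic intersection
\[ W = D_j \cap F \subseteq Z \times \{0\}, \qquad F = D_{j+1} + \ldots + D_{r_i}. \]
It suffices to show that $W \lm \spec S$ has fibres of dimension at most one and that $H^1(W,\calo_W)=0$. The first property ensures that the second passes to quotients of $\calo_W$.

If $D_j$ is not compact, then $D_j \lm \spec S$ already has fibres of dimension at most one. So $H^1(\calo_W)$ is a quotient of $H^1(\calo_{D_j})=0$.

If $D_j$ is compact, then it is not a component of $F$, by the multiplicity hypothesis. So $W$ is a divisor on the smooth projective surface $D_j$. As $H^1(\calo_{D_j})=0$, the group $H^1(\calo_W)$ embeds in $H^2(D_j,\calo_{D_j}(-F))$. Adjunction gives $\omega_{D_j} = \calo_{D_j}(D_j)$, so this group is dual to $H^0(D_j,\calo_{D_j}(D_j+F))$, which vanishes by (\ref{eorder}).

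Theorem~\ref{tmain} now shows that $\A$, and hence $X$, is derived equivalent to an NCCR of $R$. This proves theorem~\ref{tsusp}.

\begin{eg}
Cones over del Pezzo surfaces.
\end{eg}
Let $S$ be the anticanonical ring of a del Pezzo surface $V$, which has an NCCR by [V04b, section~7]. Take $Z$ to be the total space of $\omega_V$. Let $f_1,\ldots,f_a$ be non-zero anticanonical sections such that every irreducible component $C$ of their divisors on $V$ is a smooth rational curve. The components of $\operatorname{div}(g^*f_i)$ are the zero section, with multiplicity one, and the preimages of the curves $C$. These are smooth. We have $H^1(\calo_V)=0$, and for the preimage of $C$ we have
\[ H^1(\calo) = \bigoplus_{n \geq 0} H^1(C,\omega_V^{-n}|_C) = 0. \]
Hence $S[u,v]/(uv-f_1\cdots f_a)$ has an NCCR. No transversality is required of the curves $C$.

\vspace{1cm}
\textbf{\large{References}}

\begin{itemize}
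\item {[AI]} T. Aihara, O. Iyama, ``Silting mutation in triangulated categories'', J. London Math. Soc. \textbf{85} (2012)
\item {[B]} N. Broomhead, ``Dimer models and Calabi-Yau algebras'', Mem. Amer. Math. Soc. \textbf{215} (2012)
\item {[BIKR]} I. Burban, O. Iyama, B. Keller, I. Reiten, ``Cluster tilting for one-dimensional hypersurface singularities'', Adv. Math. \textbf{217} (2008)
\item {[Br]} T. Bridgeland, ``Flops and derived categories'', Invent. Math. \textbf{147} (2002)
\item {[C]} D. Chan, ``McKay correspondence for canonical orders'', arXiv preprint (2007)
\item {[HN]} N. Hanihara, Y. Nakajima, ``Non-commutative crepant resolutions via higher rank vector bundles'', arXiv:2611.35649
\item {[HP]} L. Hille, M. Perling, ``Tilting bundles on rational surfaces and quasi-hereditary algebras'', Ann. Inst. Fourier \textbf{64} (2014)
\item {[IW14a]} O. Iyama, M. Wemyss, ``Maximal modifications and Auslander-Reiten duality for non-isolated singularities'', Invent. Math. \textbf{197} (2014)
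\item {[IW14b]} O. Iyama, M. Wemyss, ``Singular derived categories of $\mathbb{Q}$-factorial terminalizations and maximal modification algebras'', Adv. Math. \textbf{261} (2014)
\item {[IW18]} O. Iyama, M. Wemyss, ``Reduction of triangulated categories and maximal modification algebras for $cA_n$ singularities'', J. Reine Angew. Math. \textbf{738} (2018)
\item {[IY]} O. Iyama, D. Yang, ``Silting reduction and Calabi-Yau reduction of triangulated categories'', Trans. Amer. Math. Soc. \textbf{370} (2018)
\item {[KV]} M. Kapranov, E. Vasserot, ``Kleinian singularities, derived categories and Hall algebras'', Math. Ann. \textbf{316} (2000)
\item {[MS]} A. Malter, A. Sheshmani, ``Non-commutative crepant resolutions for (almost) simplicial toric algebras'', arXiv:2602.21802
\item {[N]} A. Neeman, ``The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel'', Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992)
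\item {[S]} R. Swan, ``Projective modules over Laurent polynomial rings'', Trans. Amer. Math. Soc. \textbf{237} (1978)
\item {[SV17]} \v{S}. \v{S}penko, M. Van den Bergh, ``Non-commutative resolutions of quotient singularities for reductive groups'', Invent. Math. \textbf{210} (2017)
\item {[SV20]} \v{S}. \v{S}penko, M. Van den Bergh, ``Non-commutative crepant resolutions for some toric singularities I'', Int. Math. Res. Not. (2020), arXiv:1701.05255
\item {[V04a]} M. Van den Bergh, ``Three-dimensional flops and noncommutative rings'', Duke Math. J. \textbf{122} (2004)
\item {[V04b]} M. Van den Bergh, ``Non-commutative crepant resolutions'', in The legacy of Niels Henrik Abel, Springer (2004)
\item {[V23]} M. Van den Bergh, ``Non-commutative crepant resolutions, an overview'', arXiv:2207.09703
\end{itemize}

\end{document}
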